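\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\had}{h}

\title{A short proof of the asymptotics of the\\ three-color Hadwiger-Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_{\had}(k;3)$ be the least $n$ for which every $3$-coloring of the edges of $K_n$ has a monochromatic $K_k$ minor. Norin and Rahman recently proved that
\[
R_{\had}(k;3)=(\beta^{-1}+o(1))\,k\sqrt{\ln k},\qquad \beta=\tfrac12\sqrt{-\ln(10-4\sqrt6)}.
\]
We give a short, self-contained proof. Its main point is that, in a graph without sparse cuts, almost all parts of a uniformly random partition can be used as branch sets, with no vertices added to connect them.
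\end{abstract}

\section{Introduction}

The color classes of an $\ell$-coloring of the edges of $K_n$, viewed as spanning subgraphs $(G_1,\dots,G_\ell)$, form an \emph{$\ell$-decomposition} of $K_n$. The \emph{Hadwiger number} $\had(G)$ is the order of a largest complete minor of $G$. The \emph{Hadwiger-Ramsey number} $R_{\had}(k;\ell)$ is the least $n$ such that $\max_c\had(G_c)\ge k$ in every $\ell$-decomposition of $K_n$.

Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE} found the asymptotic Hadwiger number of a random graph. Thomason~\cite{T} showed that no highly connected graph of the same order and density has an asymptotically smaller one. Axenovich and Steiner~\cite{AS} built on this to prove $R_{\had}(k;2)=(1+o(1))k\sqrt{\log_2k}$, and Norin and Rahman~\cite{NR} then settled the case of three colors.

From now on logarithms are natural. Put
\[
p=5-2\sqrt6=0.1010\ldots,\qquad b=-\tfrac14\log(2p)=0.3998\ldots,\qquad \beta=\sqrt b.
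\]
Since $(1-p)^2=8p$, we have
\begin{equation}\label{e:const}
\log\frac1{2p}=4b\qquad\text{and}\qquad\log\frac2{1-p}=2b.
\end{equation}

\begin{thm}[Norin and Rahman~\cite{NR}]\label{t:main}
$R_{\had}(k;3)=(\beta^{-1}+o(1))\,k\sqrt{\log k}$.
\end{thm}

This note gives a simpler proof of Theorem~\ref{t:main}. It uses only calculus, convexity, and the inequalities of Markov and Chebyshev. In particular, no result on graph minors is assumed.

\subsection{Tools and the proof outline}

As in~\cite{NR}, we prove the two bounds separately.

\begin{thm}\label{t:lower}
Fix $\gamma>\beta$. For large $n$, some $3$-decomposition of $K_n$ has $\max_c\had(G_c)<\gamma n/\sqrt{\log n}$.
\end{thm}

\begin{thm}\label{t:upper}
Fix $0<\gamma<\beta$. For large $n$, every $3$-decomposition of $K_n$ has $\max_c\had(G_c)\ge\gamma n/\sqrt{\log n}$.
\end{thm}

For fixed $a>0$ and $n=\lfloor ak\sqrt{\log k}\rfloor$, these theorems show that the least possible value of $\max_c\had(G_c)$ is $(a\beta+o(1))k$. This least value is nondecreasing in $n$, so Theorem~\ref{t:main} follows.

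For Theorem~\ref{t:lower} we follow~\cite{NR}, using the first moment bound of~\cite{BCE} in the following form.

\begin{thm}\label{t:random}
Fix $0<L<\gamma$. Let $G$ be a random graph on at most $n$ vertices, in which each pair $e$ is an edge independently with probability $p_e<1$. If $-\sum_e\log(1-p_e)\le L^2n^2/2$, then $\had(G)<\gamma n/\sqrt{\log n}$ with probability $1-o(1)$.
\end{thm}

The simplifications concern Theorem~\ref{t:upper}. Throughout, $n$ is large, $V=V(K_n)$, and
\[
\eps=\frac1{\log\log n}.
\]
Let $H$ be a graph with $V(H)\subseteq V$. For $X,Y\subseteq V$, let $e_H(X,Y)$ count the ordered pairs $(x,y)\in X\times Y$ with $xy\in E(H)$. For nonempty $X,Y$, let $d_H(X,Y)=e_H(X,Y)/(|X||Y|)$. The sets $X$ and $Y$ may overlap and need not lie in $V(H)$. We call $H$ a \emph{cluster} if $|V(H)|\ge\eps n$ and
\[
e_H(S,T)\ge\eps|S||T|\qquad\text{for every partition $(S,T)$ of $V(H)$.}
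\]
The displayed condition says that $H$ is $\eps$-cut dense in the sense of Conlon, Fox and Sudakov~\cite{CFS}. The \emph{weight} of $H$ with respect to a partition $\Q$ of $V$ into nonempty classes is
\[
W(H,\Q)=\sum_{X,Y\in\Q}\frac{|X||Y|}{n^2}\,w\bigl(d_H(X,Y)\bigr),
\qquad\text{where}\quad w(d)=-\log\bigl(1-(1-\eps)d\bigr).
\]
The function $w$ is convex, and increases from $w(0)=0$ to $w(1)=\log(1/\eps)$.

\begin{thm}\label{t:minor}
Fix $0<\gamma<L$ and let $n$ be large. If $H$ is a cluster and $W(H,\Q)\ge L^2$ for some partition $\Q$ of $V$ into at most $2/\eps$ classes, then $\had(H)\ge\gamma n/\sqrt{\log n}$.
\end{thm}

Theorem~\ref{t:minor} takes the place of \cite[Theorem~1.5]{NR}, which extends Thomason's theorem to partitioned graphs (see also Myers~\cite{M} for two classes). The proof there sorts the vertices into blocks by their degrees, draws a stratified random partition, and connects its parts through two reserved sets of vertices. We keep Thomason's idea of discarding the defective parts of a random partition, but our partition is uniform. An exponential change of measure replaces the sorting. No vertices are reserved, because a random sample of a cluster is almost always connected.

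Uniform samples also appear in the short proof of the Kostochka--Thomason bound by Alon, Krivelevich and Sudakov~\cite{AKS}. Their samples have boundedly many components, and they do not seek the sharp constant. Connectivity of samples is a familiar phenomenon in the theory of inhomogeneous random graphs; see~\cite{DF}.

The plan for deducing Theorem~\ref{t:upper} is due to Norin and Rahman: show that two colors are almost connected, average over these two, and optimize over the component sizes of the third. Working with clusters reduces the required decomposition lemma to a few lines. As weights are defined on all of $V$, sparse colors, very dense pairs and exceptional vertices need no separate treatment. We also replace the numerical root-finding in the final optimization by a tangent line argument.

Theorems~\ref{t:minor} and~\ref{t:random} are proved in full in the two short appendices.

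\section{Proof of Theorem~\ref{t:lower}}

We use the coloring of~\cite{NR}. Split $V$ into sets $X$ and $Y$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and color all pairs independently. A pair inside $X$ or inside $Y$ receives the colors $1,2,3$ with probabilities $1-2p,p,p$. For the other pairs the probabilities are $0,\frac12,\frac12$.

Each of $X$ and $Y$ contains at most $n^2/8$ pairs, and $|X||Y|\le n^2/4$. By~\eqref{e:const}, the sum $-\sum_e\log(1-p_e)$ is at most
\[
\frac{n^2}8\log\frac1{2p}=\frac{bn^2}2\quad\text{for $G_1[X]$ and $G_1[Y]$,}\qquad
\frac{n^2}4\log\frac2{1-p}=\frac{bn^2}2\quad\text{for $G_2$ and $G_3$.}
\]
By Theorem~\ref{t:random} with $L=\beta$, with probability $1-o(1)$ all four graphs have Hadwiger number below $\gamma n/\sqrt{\log n}$. Then so does $G_1$, which has no edge between $X$ and $Y$. \qed

\section{Proof of Theorem~\ref{t:upper}}

We need three lemmas. The first breaks a graph into clusters by the standard procedure of splitting along sparse cuts; compare~\cite{CFS}.

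\begin{lem}\label{l:split}
From any graph on $V$ one can delete at most $\eps n^2$ edges so that every component is a cluster or a single vertex.
\end{lem}

\begin{proof}
Start with the partition $\{V\}$. As long as some part can be split into sets $S,T$ joined by fewer than $\eps|S||T|$ edges, split it and delete these edges. Each pair of vertices is separated at most once, so at most $\eps n^2/2$ edges are deleted. Finally, delete the edges inside parts of size less than $\eps n$. There are at most $\eps n^2/2$ of these, and the other parts induce clusters.
\end{proof}

The second lemma will show that at most one color lacks an almost spanning component.

\begin{lem}\label{l:two}
Fix $0<\delta\le1/3$. Let $G_1,G_2,G_3$ be graphs on $V$ that together contain all but $o(n^2)$ edges of $K_n$. Suppose that every component of $G_1$ and of $G_2$ has at most $(1-\delta)n$ vertices. Then there are a component $H$ of $G_3$ and a partition $\Q$ of $V$ into at most three classes such that $W(H,\Q)\to\infty$.
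\end{lem}

\begin{proof}
For $c=1,2$, split $V$ into sets $S_c,T_c$ of size at least $\delta n$ with no edge of $G_c$ between them. To do so, let $S_c$ be the vertex set of a component of order at least $\delta n$ if there is one. Otherwise, add components to $S_c$ until its size first reaches $\delta n$.

Consider the pairs $(S_1\cap S_2,\,T_1\cap T_2)$ and $(S_1\cap T_2,\,T_1\cap S_2)$. The union of a member of the first pair and a member of the second is one of $S_1,T_1,S_2,T_2$. Hence one of the pairs, call it $(A,B)$, has $|A|,|B|\ge\delta n/2$.

No edge of $G_1$ or $G_2$ joins $A$ to $B$, so $d_{G_3}(A,B)=1-o(1)$. Thus some vertex of $A$ is adjacent in $G_3$ to all but $o(n)$ vertices of $B$, and its component $H$ has $d_H(A,B)=1-o(1)$. Let $\Q$ consist of $A$, $B$ and the rest of $V$, if any. Since $\eps\to0$, we get $W(H,\Q)\ge\frac{\delta^2}4w(1-o(1))\to\infty$.
\end{proof}

The third lemma is the inequality of \cite[Lemma~3.7]{NR}, and the reduction to two terms is taken from there. Let
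\[
g(u)=\log(2-e^{-u}),\qquad f(x)=x^2g(b/x^2)\ \text{ for } x>0,\qquad f(0)=0.
\]

\begin{lem}\label{l:opt}
If $\alpha_1,\dots,\alpha_m>0$ and $\sum_i\alpha_i\le1$, then $\sum_if(\alpha_i)\le\log2-b$.
\end{lem}

\begin{proof}
Put $F=\log2-b$. By~\eqref{e:const}, $g(4b)=2F$, so $2f(1/2)=F$. We use the estimates
\[
p>0.1,\quad 0.399<b<0.4,\quad 0.293<F<0.3,\quad \log2<0.7,\quad \log\tfrac{32}{27}<0.17.
\]
Write $u=b/x^2$ and $\lambda=g'(u)=1/(2e^u-1)$. Then $d\lambda/du=-\lambda(1+\lambda)$. Also $u\lambda\le1/4$, because $2e^u-1\ge(1+u)^2\ge4u$.

For $0<x\le1/2$ we have $(f(x)/x)'=g(u)-2u\lambda\ge2F-1/2>0$. So if all $\alpha_i\le1/2$, then $f(\alpha_i)\le F\alpha_i$ and we are done. If, say, $\alpha_1>1/2$, the same monotonicity gives $\sum_{i>1}f(\alpha_i)\le f(1-\alpha_1)$. It remains to prove that $f(x)+f(1-x)\le F$ for $1/2\le x\le1$.

\emph{The range $3/4\le x\le1$.} The AM--GM inequality for $2z,2-z,2-z$ gives $z(2-z)^2\le32/27$ on $[0,1]$. Taking $z=e^{-u}$, we get $g(u)\le u/2+0.085$. Since also $g\le\log 2$,
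\[
f(x)+f(1-x)\le0.2+0.085x^2+0.7(1-x)^2.
\]
The right side is convex, and is less than $0.292<F$ at both ends of the range.

\emph{The range $1/2\le x\le3/4$.} Let $T$ be the tangent to $f$ at $1/2$. Since $T(x)+T(1-x)=F$, it suffices to show that $f\le T$ on $[1/4,\infty)$. Differentiation gives $f'(x)=2x(g(u)-u\lambda)$ and $f''(x)=2D(u)$, where
\[
D(u)=g(u)-u\lambda-2u^2\lambda(1+\lambda),\qquad
D'(u)=u\lambda(1+\lambda)\bigl(2u(1+2\lambda)-3\bigr).
\]
The function $u(1+2\lambda)$ has derivative $1+2\lambda-2u\lambda(1+\lambda)>0$, so it increases from $0$ to $\infty$. Hence $D$ starts at $D(0)=0$, decreases, and then increases to its limit $\log2$. Thus, for some $x_0$, the function $f$ is convex on $(0,x_0]$ and concave on $[x_0,\infty)$.

At $x=1/2$ we have $u=4b$, $\lambda=p/(1-p)>1/9$ and $\lambda(1+\lambda)=1/8$. So $D(4b)<2F-4b^2<0$, which shows that $x_0<1/2$. Therefore $f\le T$ on $[x_0,\infty)$. Moreover,
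\[
T(\tfrac14)=f(\tfrac12)-\tfrac14f'(\tfrac12)=\frac{bp}{1-p}>\frac b9>\frac{\log2}{16}>f(\tfrac14).
\]
If $x_0>1/4$, convexity now gives $f\le T$ on $[1/4,x_0]$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Suppose that there are counterexamples $(G_1,G_2,G_3)$ for a sequence of $n\to\infty$, and fix $L$ with $\gamma<L<\beta$. Apply Lemma~\ref{l:split} to each $G_c$, and keep the name $G_c$ for the resulting graph. Only $o(n^2)$ edges are lost. By Theorem~\ref{t:minor},
\begin{equation}\label{e:light}
W(H,\Q)<L^2
\end{equation}
for every component $H$ of every $G_c$ and every partition $\Q$ into at most $2/\eps$ classes.

Pass to a subsequence on which, for each $c$, the proportion of vertices in a largest component of $G_c$ converges. By Lemma~\ref{l:two} and~\eqref{e:light}, at most one of the three limits is less than $1$. So we may assume that, for $c=2,3$, the graph $G_c$ has a component $H_c$ on $n-o(n)$ vertices. The edge-disjoint graphs $G_1,H_2,H_3$ then contain all but $o(n^2)$ edges of $K_n$.

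Let $X_1,\dots,X_m$ be the vertex sets of the nontrivial components of $G_1$, so that $0\le m\le1/\eps$. Let $\Q$ consist of these sets and the set of remaining vertices, if any. Put $\alpha_i=|X_i|/n$ and $\rho_i=d_{G_1}(X_i,X_i)$. Applied to $G_1[X_i]$, inequality~\eqref{e:light} gives $\alpha_i^2w(\rho_i)<b$. Hence $1+\rho_i\le2-e^{-b/\alpha_i^2}+\eps$, and by Lemma~\ref{l:opt},
\begin{equation}\label{e:one}
\sum_i\alpha_i^2\log(1+\rho_i)\le\sum_if(\alpha_i)+\eps\le\log2-b+\eps.
\end{equation}

Now choose $(X,Y)\in\Q^2$ with probability $|X||Y|/n^2$, and let $d_1,d_2,d_3$ be the densities of $G_1,H_2,H_3$ on $(X,Y)$. Then $r=1-d_1-d_2-d_3$ is nonnegative and $\E r=o(1)$. Since $w$ is convex and $-\log(1-z)$ is $2$-Lipschitz on $[0,1/2]$,
\[
\frac{w(d_2)+w(d_3)}2\ge w\Bigl(\frac{1-d_1-r}2\Bigr)\ge\log2-\log(1+d_1)-r-\eps.
\]
We have $d_1=0$ unless $X=Y=X_i$ for some $i$. Taking expectations and using~\eqref{e:light} and~\eqref{e:one}, we obtain
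\[
L^2>\frac{W(H_2,\Q)+W(H_3,\Q)}2\ge\log2-\sum_i\alpha_i^2\log(1+\rho_i)-o(1)\ge b-o(1).
\]
This contradicts $L<\beta$.
\end{proof}

\section{Conclusion}

Theorems~\ref{t:random} and~\ref{t:minor} and Lemma~\ref{l:split} concern a single graph, so they are available for any number of colors. Norin and Rahman~\cite{NR} also report a reduction of the problem for every fixed $\ell$ to an optimization problem, and its solution for $\ell=4$. We have not tried to simplify the proofs of those results.

\begin{thebibliography}{9}

\bibitem{AKS} Noga Alon, Michael Krivelevich and Benny Sudakov, Complete minors and average degree -- a short proof, arXiv:2202.08530.

\bibitem{AS} Maria Axenovich and Raphael Steiner, A note on Ramsey numbers for minors, arXiv:2603.10510.

\bibitem{BCE} B\'ela Bollob\'as, Paul A. Catlin and Paul Erd\H{o}s, Hadwiger's conjecture is true for almost every graph, \emph{European J. Combin.} \textbf{1} (1980), 195--199.

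\bibitem{CFS} David Conlon, Jacob Fox and Benny Sudakov, Cycle packing, \emph{Random Structures Algorithms} \textbf{45} (2014), 608--626.

\bibitem{DF} Luc Devroye and Nicolas Fraiman, Connectivity of inhomogeneous random graphs, \emph{Random Structures Algorithms} \textbf{45} (2014), 408--420.

\bibitem{M} Joseph Samuel Myers, Graphs without large complete minors are quasi-random, \emph{Combin. Probab. Comput.} \textbf{11} (2002), 571--585.

\bibitem{NR} Sergey Norin and Neil Rahman, Asymptotics of the three-color Hadwiger-Ramsey numbers, arXiv:2611.19834.

\bibitem{T} Andrew Thomason, The extremal function for complete minors, \emph{J. Combin. Theory Ser. B} \textbf{81} (2001), 318--338.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{t:minor}}

For a tuple $A$ of vertices of $V$, let $H[A]$ be the subgraph of $H$ induced by the entries of $A$ that lie in $V(H)$.

\begin{lem}\label{l:conn}
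Let $H$ be a cluster, let $t\ge2$, and let $A=(a_1,\dots,a_t)$ be uniform in $V^t$. Then $H[A]$ has more than one component with probability at most $t^2(1-\eps^3)^{t-2}$.
\end{lem}

\begin{proof}
Put $C=V(H)$. By symmetry and the union bound, it suffices to show that $a_1$ and $a_t$ lie in different components of $H[A]$ with probability at most $(1-\eps^3)^{t-2}$.

Fix $a_1\in C$. Let $S_i$ consist of the vertices in the component of $a_1$ in $H[a_1,\dots,a_i]$, together with all their neighbors in $H$. Then $S_1\subseteq S_2\subseteq\dots\subseteq C$, and $|S_1|\ge1+\eps(|C|-1)\ge\eps^2n$. If $a_{i+1}\in S_i$, then every neighbor of $a_{i+1}$ lies in $S_{i+1}$. Therefore
\[
\E\bigl[\,|S_{i+1}\setminus S_i|\bigm|a_1,\dots,a_i\bigr]\ge\frac{e_H(S_i,C\setminus S_i)}n\ge\eps^3|C\setminus S_i|.
\]
By induction, $\E|C\setminus S_{t-1}|\le(1-\eps^3)^{t-2}n$. The event in question requires $a_t\in C\setminus S_{t-1}$, and $a_t$ is independent of $S_{t-1}$, so the bound follows.
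\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:minor}]
Fix $\sigma$ with $\gamma<\sigma<L$, and put $t=\lceil\sqrt{\log n}/\sigma\rceil$. Note that $1/\eps=O(\log t)$. All estimates below are uniform in $H$ and $\Q$. We write $\E_u,\E_v$ for averages over $V$, and $\E_A,\E_B$ for averages over $V^t$. Sums and products over a tuple count its entries with multiplicity.

\emph{The change of measure.} For $X\in\Q$, let $1_X$ be the indicator function of $X$, and let $\phi_X(v)=w(d_H(X,\{v\}))$. For $u,v\in V$, possibly equal, put
\[
\phi(u,v)=\sum_{X\in\Q}1_X(u)\phi_X(v),\qquad
K(u,v)=\begin{cases}0&\text{if }uv\in E(H),\\ e^{\phi(u,v)}&\text{otherwise.}\end{cases}
\]
By convexity, the average of $\phi_X$ over a class $Y$ is at least $w(d_H(X,Y))$. Hence $\E_u\E_v\phi(u,v)\ge W(H,\Q)\ge L^2$. For fixed $v$, the average of $K(u,v)$ over $u\in X$ is $(1-d)e^{w(d)}\le1$, where $d=d_H(X,\{v\})$. Thus
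\[
Z(A)=\E_v\prod_{u\in A}K(u,v)\qquad\text{satisfies}\qquad \E_AZ(A)=\E_v\bigl(\E_uK(u,v)\bigr)^t\le1.
\]

\emph{Good tuples.} Call $A\in V^t$ \emph{good} if
\begin{itemize}
\item[(a)] $H[A]$ has at most one component,
\item[(b)] $Z(A)\le t$, and
\item[(c)] for each of the functions $1_X$ and $\phi_X$ with $X\in\Q$, the averages over $A$ and over $V$ differ by at most $\eps^2$.
\end{itemize}
A uniform tuple is good with probability $1-o(1)$. For (a) this is Lemma~\ref{l:conn}, and for (b) it is Markov's inequality. Condition (c) involves at most $4/\eps$ functions with values in $[0,1/\eps]$. By Chebyshev's inequality, it fails with probability at most $4/(\eps^7t)=o(1)$.

\emph{Edges between good tuples.} Call a pair $(A,B)$ \emph{defective} if $A$ and $B$ are good and no edge of $H$ joins an entry of $A$ to an entry of $B$. For such a pair, (c) shows that the averages of $\phi$ over $A\times B$ and over $V\times V$ differ by at most $|\Q|\eps^2(1+\log(1/\eps))=o(1)$. So every defective pair satisfies
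\[
\prod_{u\in A}\prod_{v\in B}K(u,v)=\exp\Bigl(\sum_{u\in A}\sum_{v\in B}\phi(u,v)\Bigr)\ge e^{(L^2-o(1))t^2}=n^{L^2/\sigma^2-o(1)}.
\]
On the other hand, for each good $A$, condition (b) gives
\[
\E_B\prod_{u\in A}\prod_{v\in B}K(u,v)=Z(A)^t\le t^t=n^{o(1)}.
\]
Since $L>\sigma$, Markov's inequality shows that two independent uniform tuples form a defective pair with probability $o(1/n)$.

\emph{The branch sets.} Order $V$ uniformly at random and cut off $s=\lfloor n/t\rfloor$ consecutive $t$-tuples. Any two of them are distributed as two independent uniform tuples, conditioned on all $2t$ entries being distinct. This condition has probability at least $1-2t^2/n\ge1/2$, so imposing it at most doubles the probability of any event. The expected number of tuples that are not good is therefore $o(s)$, and the expected number of defective pairs is $o(s^2/n)=o(s)$.

Fix an ordering for which the sum of these two numbers is $o(s)$. Discard the tuples that are not good, and one tuple from each defective pair. The graphs $H[A]$ given by the remaining tuples are disjoint and pairwise joined by edges, hence nonempty, and they are connected by (a). Thus
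\[
\had(H)\ge(1-o(1))s=(\sigma-o(1))\frac n{\sqrt{\log n}}\ge\gamma\frac n{\sqrt{\log n}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:random}}

Put $s=\lceil\gamma n/\sqrt{\log n}\rceil$. If $G$ has a $K_s$ minor, then $V(G)$ has a partition into $s$ sets that are pairwise joined by edges. Fix one of the at most $n^n$ partitions $(A_1,\dots,A_s)$ of $V(G)$. Let $x_{ij}$ be the sum of $-\log(1-p_e)$ over the pairs $e$ between $A_i$ and $A_j$, so that $\sum_{i<j}x_{ij}\le L^2n^2/2$. By independence and the convexity of $e^{-x}$, the probability that the sets are pairwise joined is
\[
\prod_{i<j}(1-e^{-x_{ij}})\le\exp\Bigl(-\sum_{i<j}e^{-x_{ij}}\Bigr)
\le\exp\Bigl(-\binom s2e^{-L^2n^2/(s(s-1))}\Bigr)=\exp\bigl(-n^{2-L^2/\gamma^2+o(1)}\bigr).
\]
Since $L<\gamma$, this is $o(n^{-n})$, and the union bound completes the proof. \qed

\end{document}
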